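\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\av}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}

\begin{document}

\title{Interacting quasiparticles in the localized phase of a disordered
$d$-wave superconductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the effect of a weak interaction $U$ in the $is$ pairing channel
on the quasiparticles of a dirty planar $d$-wave superconductor in the
localized regime, which the expansion in the inverse conductance cannot reach.
For a lattice model of class CI we derive the exact scaling functions of the
tunneling density of states and the free energy, with error bounds that are
uniform in the volume and hold down to zero temperature. The only input is
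localization of the non-interacting problem, which we prove for strong
disorder. At low energies the interaction dominates for either sign of $U$.
Repulsion produces a residual density of states and a linear specific heat.
Their amplitudes obey a sum rule from which the localization volume cancels.
Attraction opens a soft gap and reduces the $T^2$ specific heat by exactly a
factor of eight.
\end{abstract}
\maketitle

The nodal excitations of a planar $d$-wave superconductor are a standard
example of random Dirac fermions. With spin rotation and time reversal
symmetries intact they belong to class CI \cite{AZ}. Impurities first generate
a finite density of states (DOS) $\nu_0$ below a scattering rate $\gamma$
\cite{Lee}. At much lower energies quantum interference is expected to localize
the quasiparticles \cite{SFBN} and to make the DOS vanish again, as $|\omega|$
\cite{SF,ASZ}.

Whether this scenario survives interactions was examined by Khveshchenko,
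Yashenkin, and Gornyi \cite{KYG} for the coupling mediated by fluctuations of a
secondary $is$ order parameter. To first order in the inverse spin conductance
they found corrections to the DOS, specific heat, and conductivity that are
subdominant to weak localization. They concluded that the non-interacting
predictions need not change. Later work added other channels and one-loop
renormalization group equations \cite{FDC,Jeng,DellAnna}, and revisited
critical fluctuations and dephasing \cite{MGA,Bruno}. It also showed that
multifractality enhances interactions at delocalized class CI surfaces
\cite{FY}. All of these calculations concern diffusive or critical states.

Much less is known about the localized phase itself. Vishveshwara, Senthil, and
Fisher \cite{VSF} argued from the limit of decoupled sites that any repulsion
creates local moments, while weak attraction appeared harmless. For normal
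Anderson insulators there is an old phenomenology that keeps only the
interaction within each localized level \cite{Kamimura}. In the attractive case
it gives a parity gap set by the inverse participation ratio \cite{Parity}.

In the present paper we derive such a description from the full many-body
Hamiltonian of a dirty $d$-wave superconductor, in arbitrarily large volume and
with a controlled error. We also find the exact statistical weight of the
levels. This gives the scaling functions (\ref{nusc}) and (\ref{Phi}) and the
sum rule (\ref{sumrule}), which to our knowledge are new. The results hold to
all orders in $U/T$ and $U/\omega$ and involve no expansion in the inverse
conductance. They show that the non-interacting low-energy laws fail for
arbitrarily weak coupling.

In terms of the Nambu spinor
$\Psi_x=(c_{x\uparrow},c^\dagger_{x\downarrow})^T$ on an $L\times L$ torus, the
Hamiltonian is
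\begin{equation}
H=\Psi^\dagger\hat h\Psi+U\sum_xV_x,\qquad
\hat h=\hat t\,\tau_3+\hat\Delta\,\tau_1,\qquad
V_x=\frac12\sum_yv(x-y)\,m_xm_y .
\label{H}
\end{equation}
Here $\hat t$ and $\hat\Delta$ are real symmetric matrices, and
$m_x=\Psi_x^\dagger\tau_2\Psi_x$ is the $is$ pairing operator. The function
$v\ge0$ is even and decays exponentially, with $v(0)>0$ and $\sum_xv(x)=1$. The
static propagator $-V_2/(q^2+\lambda^2)$ of Ref.~\cite{KYG}, taken away from
the critical point, corresponds to $U=-V_2/\lambda^2$. The contact case
$v(x)=\delta_{x0}$ is, up to a constant, the Hubbard interaction
$U(n_\uparrow-\frac12)(n_\downarrow-\frac12)$.

Let $a_x,b_x$ be the components of $\Psi_x$ with $\tau_2=\pm1$. Then
\begin{equation}
\Psi^\dagger\hat h\Psi=b^\dagger Da+{\rm h.c.},\qquad
D=\hat t+i\hat\Delta=D^T,\qquad m_x=a_x^\dagger a_x-b_x^\dagger b_x .
\end{equation}
The levels of $\hat h$ are $\pm E_n$, where $E_1\le E_2\le\dots$ are the
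singular values of $D$. The Hamiltonian conserves the number of $\Psi$
particles. It is also invariant under time reversal (antiunitary,
$a\leftrightarrow b$) and under the spin flip $a\to ib^\dagger$,
$b\to-ia^\dagger$.

As for the disorder, we take $D=D^0+{\rm diag}(z_x)$. The clean part $D^0$ is
translation invariant and of finite range, for example nearest-neighbor hopping
with a $d_{x^2-y^2}$ gap. The real and imaginary parts of $z_x$ are a random
potential and a random local pairing amplitude. The $z_x$ are independent, with
a density $p(z)$ that is positive, Lipschitz, and bounded by a multiple of a
Gaussian. We write $\E$ and $\Prob$ for disorder averages and probabilities.

We express the non-interacting localization scenario by the
Aizenman--Molchanov condition \cite{AM}. For some $0<\theta<1$,
\begin{equation}
\E\,\|(\hat h_S-\epsilon)^{-1}(x,y)\|^\theta\le A_0\,e^{-|x-y|/\xi}
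\label{loc}
\end{equation}
for all complex $\epsilon$ and all restrictions $\hat h_S$ to finite sets
$S\subset\mathbb Z^2$. At weak disorder this is a hypothesis.

At strong disorder, $z_x=Wy_x$ with $W$ large and the law of $y_x$ fixed,
Eq.~(\ref{loc}) follows by the method of Refs.~\cite{AM,ESS}. The diagonal block
of the resolvent $\hat G_S$ equals
$W^{-1}({\rm Re}\,y_x\,\tau_3+{\rm Im}\,y_x\,\tau_1-M)^{-1}$, where
$M=M_0+M_1\tau_1+M_3\tau_3$ does not depend on $y_x$. The determinant
$M_0^2-({\rm Re}\,y_x-M_3)^2-({\rm Im}\,y_x-M_1)^2$ is a quadratic polynomial
with at least one coefficient of modulus $\ge c(1+\|M\|)$. Under a Gaussian
measure, the modulus of a quadratic polynomial is below $\eta$ times its largest
coefficient with probability at most $C\eta^{1/2}$ \cite{CW}. By the Schwarz
inequality, the average of $\|\hat G_S(x,x)\|^{1/5}$ over $y_x$ is then at most
$CW^{-1/5}$, uniformly in $M$. Iterating
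$\hat G_S(x,y)=-\hat G_S(x,x)\sum_{x'\ne x}\hat h(x,x')\hat G_{S\setminus x}(x',y)$
gives (\ref{loc}) with $\theta=1/5$.

We need two further facts about the non-interacting problem. The first is that
low levels are rare and seldom come in pairs (for related estimates see
Ref.~\cite{ES}). Restrict $D$ to $N$ sites, put $G=D^{-1}$, and let $D^{(r)}$ be
$D$ with the site $r$ removed. Then $1/G_{rr}=z_r-z_*$, with $z_*$ independent
of $z_r$. For $x\ne y$ the $2\times2$ block of $G$ is the inverse of
$\left(\begin{smallmatrix}z_x-k_1&k\\k&z_y-k_2\end{smallmatrix}\right)$,
where $k,k_1,k_2$ do not depend on $z_x,z_y$.

Suppose that $|G_{xy}|>1/\eta$. If $|z_x-k_1|$ or $|z_y-k_2|$ is at least
$|k|/2$, then $|G_{yy}|$ or $|G_{xx}|$ exceeds $1/2\eta$. Otherwise the
determinant is at least $3|k|^2/4$ in modulus, which forces $|z_x-k_1|<\eta$. In
each of the three cases one variable $z_r$ lies in a disc of radius $2\eta$
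whose center is fixed by the other variables. Now $E_1<\delta$ implies
$|G_{xy}|>1/N\delta$ for some $x,y$. Also, by the minimax principle,
$E_2<\delta'$ implies $E_1(D^{(r)})<\delta'$, an event independent of $z_r$.
Therefore
\begin{equation}
\Prob(|G_{xy}|>1/\eta)\le12\pi p_{\max}\eta^2,\qquad
\Prob(E_1<\delta)\le CN^4\delta^2,\qquad
\Prob(E_1<\delta,\,E_2<\delta')\le CN^8\delta^2\delta'^2 .
\label{wegner}
\end{equation}

The second fact concerns the zero mode that appears when $z_r$ is tuned to
$z_*$. It is $u_*=\psi/\|\psi\|$, where
\begin{equation}
\psi(r)=1,\qquad
\psi(x)=-\sum_{y\ne r}[D^{(r)}]^{-1}_{xy}D^0_{yr}\quad(x\ne r),\qquad
z_*=-(D^0\psi)(r).
\label{zero}
\end{equation}
By (\ref{loc}), $\E|\psi(x)|^\theta\le Ce^{-|x-r|/\xi}$. For boxes $B\subset B'$
one has $\psi_{B'}-\psi_B=-[D_{B'}^{(r)}]^{-1}1_{B'\setminus B}D^0\psi_B$. The
Schwarz inequality then gives
\begin{equation}
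\E\|\psi_{B'}-\psi_B\|^{\theta/2}\le
C|\partial B|\,e^{-{\rm dist}(r,\partial B)/2\xi}.
\label{conv}
\end{equation}
Thus $u_*$ and $z_*$ have infinite-volume limits. In terms of these limits we
define
\begin{equation}
I=\sum_x|u_*(x)|^4,\qquad
J=\sum_{x,y}v(x-y)|u_*(x)|^2|u_*(y)|^2,\qquad
\av{F}=2\pi\,\E\!\left[\frac{p(z_*)}{I}\,F\right].
\label{measure}
\end{equation}
Note that $v(0)I\le J\le I\le1$. Except with probability $Ce^{-cn}$, at least
half of the weight of $u_*$ lies in a square of side $2n+1$ around $r$. Hence
\begin{equation}
\Prob(I<j)\le Ce^{-c/\sqrt j},
\label{tail}
\end{equation}
and the constants $\nu_1=\av{1}$ and $\cJ=\av{J}$ are finite and positive.

We can now state the result. Let $\nu(\omega)$ be the averaged local spectral
function of $\Psi$ in the Gibbs state of (\ref{H}), traced over Nambu indices.
It is the tunneling DOS symmetrized in the bias. Let $f(T)$ be the averaged free
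energy per site. With $K=UJ/2$, define
\begin{align}
\nu_{\rm sc}(\omega)&=\av{\sum_{\epsilon=\pm\omega}
\frac{|\epsilon-K|\,(1+e^{-\epsilon/T})}
{2+e^{-\epsilon/T}+e^{(\epsilon-2K)/T}}},
\label{nusc}\\
\Phi(T)&=-T\av{\int_0^\infty E\,dE\,
\ln\!\left(1+e^{-2E/T}+2e^{(K-E)/T}\right)} .
\label{Phi}
\end{align}
\emph{If (\ref{loc}) holds, then for all sufficiently small $s$, all $|U|\le s$,
all $0\le T,T',\omega\le s$, and all $L\ge5\ln^4(1/s)$,}
\begin{equation}
\left|\int_0^\omega(\nu-\nu_{\rm sc})\,d\omega'\right|\le Cs^{2+\kappa},\qquad
\big|f(T)-f(T')-\Phi(T)+\Phi(T')\big|\le Cs^{3+\kappa},\qquad
\kappa=\frac1{11}.
\label{main}
\end{equation}
The constant $C$ is independent of $s,U,T,T',\omega$, and $L$. Zero temperature
is understood as a limit. The leading terms are of order $s^2$ and $s^3$, so
Eqs.~(\ref{nusc}) and (\ref{Phi}) become exact as $s\to0$.

To derive (\ref{main}) we use the Liouvillian $\cL X=[H,X]$. It is self-adjoint
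for the thermal scalar product $(X,Y)=\langle X^\dagger Y\rangle$. The associated
norm obeys $\|X\|_T\le\|X\|$ and $\|YX\|_T\le\|Y\|\,\|X\|_T$. The spectral
measure $\mu_X$ of $\cL$ in the vector $X$ satisfies detailed balance,
\begin{equation}
d\mu_{X^\dagger}(-\omega)=e^{-\omega/T}d\mu_X(\omega),\qquad
\mu_X\big((-\infty,-\delta]\big)\le e^{-\delta/T}\|X\|^2 .
\label{kms}
\end{equation}
Apart from the symmetries, this is the only property of the Gibbs state that we
use. This is why the volume does not enter the estimates. We shall compute the
disorder averages of the bounded quantities
\begin{equation}
O_1=\sum_{X=a_0,a_0^\dagger,b_0,b_0^\dagger}(X,\varphi(\cL)X),\qquad
O_2=\langle V_0\rangle_T-\langle V_0\rangle_{T'} .
\end{equation}
Here $\varphi$ is even and supported in $[-2s,2s]$, with $|\varphi|\le1$ and
$|\varphi'|\le s^{-1.1}$. These averages are $\E O_1=\int\varphi\nu\,d\omega$ and
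$\E O_2=\partial_U[f(T)-f(T')]$.

Let $\ell=\ln^2(1/s)$, and let $B$ be the square of half-side $R=\ell^2$ around
the origin. In the rest of the derivation $D$, $\hat h$, and $E_n$ refer to $B$,
whereas $H$ remains the Hamiltonian of the whole torus. The sign $\lesssim$ and
the symbol $O(\cdot)$ allow for fixed powers of $\ell$, so the number of sites
in $B$ is $N\lesssim1$. We write $O(s^\infty)$ for terms smaller than any power
of $s$. Except with probability $O(s^\infty)$, all $|z_x|\le\ell$ in $B$, and
\begin{equation}
\|e^{it\hat h}(x,y)\|=O(s^\infty)\qquad
\text{for }|x-y|\ge\ell,\ |t|\le s^{-2}.
\label{dyn}
\end{equation}
To see this, write $e^{it\hat h}$ as a Cauchy integral over a rectangle of
half-height $s^2$ and length $C\ell$. On this contour
$\|\hat G(x,y)\|\le s^{-2}\|\hat G(x,y)\|^\theta$, and (\ref{dyn}) follows from
(\ref{loc}) and Markov's inequality.

Set $\delta_1=s^{0.95}$ and $\delta_2=s^{0.1}$. We distinguish two kinds of
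disorder configurations:
\[
\text{(i)}\ \ E_1\ge\delta_1;\qquad\qquad
\text{(ii)}\ \ E_1<\delta_1,\ E_2\ge\delta_2 .
\]
By (\ref{wegner}), case (ii) has probability $O(s^{1.9})$, and the
configurations of neither kind have probability $O(s^{2.1})$. We aim at a total
error $O(s^{2.1})$, so errors $O(s^{0.2})$ are acceptable in case (ii). Put
$\delta=\delta_1$ in case (i) and $\delta=\delta_2$ in case (ii), and call the
levels with $E_n\ge\delta$ high.

We first eliminate the high levels. Call a polynomial of bounded degree in the
fields of $B$ \emph{local of size $\sigma$} if two conditions hold. Its
coefficients are $O(\sigma)$. They are $O(s^\infty)$ for monomials that reach
farther than a fixed multiple of $\ell$ from a given site $x_0$, $|x_0|\le R/2$.
Let $\cL_0$ be the commutator with the free Hamiltonian of $B$, and let $H'$ be
the interaction inside $B$. For local $X$,
\begin{equation}
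\cL X=\cL_0X+[H',X]+O(s^\infty)
\label{split}
\end{equation}
in operator norm, and $[H',X]$ is local of size $s\sigma$.

By (\ref{dyn}), $e^{it\cL_0}$ preserves locality and size for $|t|\le s^{-2}$.
Let $g$ be a smooth plateau function of length $O(1)$ with edges of width of
order $\delta$. Its Fourier transform obeys
$\int|t|^k|\hat g(t)|\,dt\lesssim\delta^{-k}$ for every $k$, so that times
$|t|>s^{-2}$ contribute $O(s^\infty)$. Hence $g(\cL_0)$ also preserves locality
and size. If the plateau lies above $\delta/4$, the function $g(\omega)/\omega$
of $\cL_0$ likewise preserves locality and multiplies the size by $1/\delta$.

The projectors $P_\pm$ on the positive and negative high levels are plateau
functions of $\hat h$. The $P_+$ part of $\Psi_x$ and the $P_-$ part of
$\Psi_x^\dagger$ are therefore local. We denote these operators by $q_j$. They
annihilate the vacuum of the high quasiparticles, and their $\cL_0$ frequencies
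lie below $-\delta$.

We dress the $q_j$ by spectral filtering, a device familiar from gapped systems
\cite{Hastings}. Choose $g$ equal to one on these frequencies and zero above
$-\delta/2$. Then $g(\cL_0)q_j=q_j$, while (\ref{kms}) gives
$\|g(\cL)q_j\|_T^2\le e^{-\delta/2T}=O(s^\infty)$. In the difference
$g(\cL_0)q_j-g(\cL)q_j$ we iterate $n$ times the identity
\[
e^{it\cL}=e^{it\cL_0}
+i\int_0^tdt'\,e^{i(t-t')\cL}(\cL-\cL_0)e^{it'\cL_0}.
\]
By (\ref{split}), the term of order $k<n$ is local of size $(s/\delta)^k$. The
remainder has norm $O((s/\delta)^n)$, because $e^{it\cL}$ preserves the operator
norm. So for each fixed $n$ there are local $\tilde q_j$ of size $s/\delta$,
independent of $T$, with $\|q_j-\tilde q_j\|_T\lesssim(s/\delta)^n$.

Now normal order a local $X$ of size one as $X=X^0+Y+\sum_jX_jq_j$. Here $X^0$
is the expectation of $X$ in the high vacuum. It is a number in case (i) and an
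operator of the low level in case (ii). Every monomial of $Y$ contains some
$q^\dagger$ and no $q$. The frequencies of $Y$ thus exceed $\delta/2$, so
$Y=\cL_0Z$ with $Z$ local of size $1/\delta$. Using (\ref{split}) we obtain
\begin{equation}
\|X-X^0-\cL Z-X'\|_T\lesssim(s/\delta)^n,\qquad
X'=\sum_jX_j\tilde q_j-[H',Z].
\label{reduce}
\end{equation}
The operator $X'$ is local of size $s/\delta$. None of $X^0,Z,X'$ depends on $T$.

In case (i), let $P$ project on $|\cL|\le2s$. We claim that for every $n$ and
every local $X$ of size one there is a $T$-independent number $c_n(X)$ with
$\|PX-c_n(X)\|_T\lesssim(s/\delta_1)^n$. This is trivial for $n=0$. For the
inductive step, apply $P$ to (\ref{reduce}) taken at order $n+1$, and set
$c_{n+1}(X)=X^0+c_n(X')$. The remaining term $P\cL Z=\cL\,[PZ-c_n(Z)]$ has norm
$\lesssim s\,\delta_1^{-1}(s/\delta_1)^n$, which proves the claim.

If $X$ is odd in the fermions, $PX$ is orthogonal to the constants, so
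$\|PX\|_T\lesssim(s/\delta_1)^n$. For $X=V_0$ we use
$\langle X\rangle=(1,PX)$. Taking $n=60$ shows that $O_1$ and $O_2$ are $O(s^3)$
in case (i).

In case (ii), let $\bar P$ project on the wider window $|\cL|\le s^{1/2}$.
Equation (\ref{reduce}) gives at once
\begin{equation}
\|\bar P(X-X^0)\|_T\lesssim s^{0.4}\sigma
\label{project}
\end{equation}
for local $X$ of size $\sigma$. Since $D$ is symmetric, its lowest singular
vector obeys $Du=e_0\bar u$ with $|e_0|=E_1$. The low parts of $a_x$ and $b_x$
are $u(x)\alpha$ and $\bar u(x)\beta$, where $\alpha=\sum_x\bar u(x)a_x$ and
$\beta=\sum_xu(x)b_x$.

We assign the level to a site by inserting $1=\sum_r\chi_r(u)$, with
$\chi_r(u)=|u(r)|^4/\sum_x|u(x)|^4$. The sites with $|u(r)|^2<\delta_2^2$ carry a
total weight of at most $N\delta_2^2\lesssim s^{0.2}$ and can be dropped. For any
other site $r$, locality of $1-P_+-P_-$ shows that $u$ is $O(s^\infty)$ beyond a
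distance $\ell$ from $r$. If $|r|>R/2$, then for operators at the origin $X^0$ is
a number up to $O(s^\infty)$, and (\ref{project}) gives
$O_{1,2}=O(s^{0.4})$. It remains to treat the events
\[
\Omega_r=\{E_1<\delta_1,\ E_2\ge\delta_2,\ |u(r)|\ge\delta_2\},\qquad|r|\le R/2,
\]
on which $\alpha$ and $\beta$ are local.

The symmetries fix the form of $(H')^0$. It conserves $n_\alpha+n_\beta$. Time
reversal equates the coefficients of $n_\alpha$ and $n_\beta$. The spin flip
equates the energies of the empty and doubly occupied states. The coefficient of
$n_\alpha n_\beta$ comes only from the terms in which each $m_x$ is replaced by
$|u(x)|^2(n_\alpha-n_\beta)$. Up to a constant, the level is thus governed by
\begin{equation}
H_{\rm lev}=e\,\beta^\dagger\alpha+\bar e\,\alpha^\dagger\beta
+K(n_\alpha-n_\beta)^2,
\label{Hlev}
\end{equation}
with $e=e_0+Uw$ and $K=UJ(u)/2$. The complex number $w=O(1)$ is the
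Hartree--Fock field of the high levels. It is a polynomial in $u$, $\bar u$, and
the entries of $P_\pm$. The shift $Uw$ is as large as the energies of interest
and must be kept.

To control it, we refer the parameters to the zero mode (\ref{zero}). On
$\Omega_r$ one has $G_{rr}=u(r)^2/e_0+O(1/\delta_2)$. Hence $\zeta=z_r-z_*$
satisfies $|\zeta|\le2\delta_1/\delta_2^2=2s^{0.75}$. Let $D_*$ be $D$ at
$z_r=z_*$. Perturbation theory across the gap $\delta_2$ shows that $u$ (with a
suitable phase), $P_\pm$, and $w$ differ from their values for $D_*$ by
$O(|\zeta|/\delta_2)=O(s^{0.65})$. Moreover
$e_0=u^TDu=\zeta u(r)^2+(u-u_*)^TD_*u$, and
$\|D_*u\|\le E_1+|\zeta|\lesssim s^{0.75}$. With an error $O(s^{1.4})$ we may
therefore take in (\ref{Hlev})
\begin{equation}
e=\zeta\,u_*(r)^2+Uw_*,\qquad K=UJ(u_*)/2,
\label{param}
\end{equation}
where $u_*$ and $w_*$ do not depend on $z_r$.

The eigenstates $|i\rangle$ of (\ref{Hlev}) are a spin doublet at energy zero
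and two singlets at $K\pm E$, where $E=|e|$. Consider the transition operator
$A=|i\rangle\langle j|$, with Bohr frequency $\omega_{ij}$. The projector on the
high vacuum commutes with $A$, so $[H',A]^0=[(H')^0,A]$. We apply
(\ref{project}) to $[H',A]$, which has size $s$, and note that
$\|\cL A\|\lesssim\delta_1$. The result is
\begin{equation}
\|(\cL-\omega_{ij})\bar PA\|_T\lesssim s^{1.4},\qquad
\|(1-\bar P)A\|_T\lesssim s^{0.45}.
\label{line}
\end{equation}

These bounds also determine the state of the level. Exclude for the moment the
values of $e$ with $E<s^{1.1}$ or $\big|E-|K|\big|<s^{1.1}$, which fill an area
$O(s^{2.1})$. By (\ref{line}), $\mu_A$ has weight $O(s^{0.2})$ outside the
interval $|\omega-\omega_{ij}|\le s^{1.3}$. If $\omega_{ij}\ge s^{1.1}$, the
factor $e^{-\omega/T}$ varies by $O(s^{0.2})$ across this interval, uniformly in
$T$. The total weights of $\mu_A$ and $\mu_{A^\dagger}$ are the populations
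$\rho_j$ and $\rho_i$. Hence (\ref{kms}) gives
$\rho_i=e^{-\omega_{ij}/T}\rho_j+O(s^{0.2})$.

The two doublet populations are equal by the spin flip. The only coherence
allowed by number conservation is the one between the singlets. It is
$O(s^{0.3})$, as one sees by taking the scalar product of the first vector in
(\ref{line}) with the identity. Up to $O(s^{0.2})$, the level is therefore in
the Gibbs state of (\ref{Hlev}), with populations
\begin{equation}
\rho_d=\frac{1}{2+2e^{-K/T}\cosh(E/T)},\qquad
\rho_\pm=\rho_d\,e^{-(K\pm E)/T}.
\end{equation}

Equation (\ref{line}) further gives
$\|\varphi(\cL)A-\varphi(\omega_{ij})A\|_T\lesssim s^{0.3}$. The operator
$(V_0)^0$ has the form (\ref{Hlev}) plus a $T$-independent constant, by the same
symmetries as before. Together with (\ref{project}), this yields
$O_{1,2}=F_{1,2}(e)+O(s^{0.2})$, where
\begin{equation}
F_1=2|u_*(0)|^2\sum_\pm(\rho_d+\rho_\pm)\,\varphi(K\pm E),\qquad
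F_2=\Big[2\,{\rm Re}\big(w_0\langle\beta^\dagger\alpha\rangle_{\rm lev}\big)
-J_0\rho_d\Big]^T_{T'} .
\label{F}
\end{equation}
Here $J_x=|u_*(x)|^2\sum_yv(x-y)|u_*(y)|^2$. The coefficient $w_0=O(1)$ is
evaluated for $D_*$ and so does not depend on $z_r$. Both functions satisfy
$|F|\lesssim e^{-c|e|/s}$.

Next we average over $z_r$, with the other variables fixed. We may replace
$\chi_r(u)$ by $\chi_r(u_*)$, at a cost $O(s^{0.65})$ on $\Omega_r$. By
(\ref{param}),
\begin{equation}
\chi_r(u_*)\,d^2z_r=\frac{d^2e}{I(u_*)} .
\label{jacobian}
\end{equation}
The Hartree--Fock field is a translation of the $e$ plane and has dropped out.
Since $1/I\le N$, the values of $e$ excluded above contribute $O(s^{2.1})$.

To remove the restriction to $\Omega_r$, suppose that
$E_1(D^{(r)})\ge C_1\delta_2$ with a large constant $C_1$. Then $E_2\ge\delta_2$
for all $z_r$, and $|u_*(r)|^2\ge2\delta_2^2$ by (\ref{zero}). In the disc
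$|e|\le\delta_1/2$ we have $|\zeta|\le s^{0.75}$. The perturbation estimates
preceding (\ref{param}) then show that the whole disc lies in $\Omega_r$. Inside
the disc $p(z_r)=p(z_*)+O(s^{0.75})$, and outside it $F$ contributes
$O(s^\infty)$. The condition on $D^{(r)}$ fails with probability $O(s^{0.2})$,
independently of $z_r$. Since $\int|F|\,d^2e\lesssim s^2$, this costs
$O(s^{2.1})$. Collecting all the cases, we find
\begin{equation}
\E\,O_{1,2}=\sum_{|r|\le R/2}
\E\left[\frac{p(z_*)}{I(u_*)}\int d^2e\,F_{1,2}(e)\right]+O(s^{2.1}).
\label{sum}
\end{equation}

The term with $w_0$ is odd in $e$ and integrates to zero. The remaining
integrals are Lipschitz in $K$ uniformly in $T$, because
$|\partial_K\rho_i|\le2T^{-1}e^{-|E-|K||/T}$. By (\ref{conv}) and (\ref{tail})
we may thus pass to the infinite-volume $u_*$ and $z_*$, and extend the sum to
all $r$, with an error $O(s^\infty)$. Translation invariance converts the sum
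over $r$ into a sum over the point of observation. This replaces $|u_*(0)|^2$ by
$1$ and $J_0$ by $\sum_xJ_x=J$. Substituting $\epsilon=K\pm E$ in $F_1$, we
arrive at
\begin{equation}
\int\varphi\,\nu\,d\omega=\int\varphi\,\nu_{\rm sc}\,d\omega+O(s^{2.1}),\qquad
\partial_U\big[f\big]^T_{T'}
=-\av{J\int_0^\infty E\,dE\,\big[\rho_d\big]^T_{T'}}+O(s^{2.1}).
\label{final}
\end{equation}

The indicator of $[-\omega,\omega]$ lies between two admissible functions
$\varphi$ that differ only on a length $O(s^{1.1})$. There
$\nu_{\rm sc}\le Cs$, so the first bound in (\ref{main}) follows. The main term
in the second relation is $\partial_U[\Phi]^T_{T'}$. We integrate this relation
from $U=0$, where $f(T)-f(0)=-2T\int_0^\infty\nu(E)\ln(1+e^{-E/T})\,dE$. That
expression equals $\Phi(T)+O(s^{3.1})$ by the DOS result applied at the scale
$s\ell$. Absorbing the logarithms into $\kappa<0.1$ completes the derivation of
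(\ref{main}).

Before turning to the consequences, we examine the amplitude $\cJ$. At $U=0$,
Eq.~(\ref{nusc}) reduces to the law $\nu_1|\omega|$ of Ref.~\cite{SF}. Its slope
$\nu_1=2\pi\E[p(z_*)/I]$ contains the localization volume $1/I$. In $\cJ$ this
volume cancels against the interaction matrix element:
\begin{equation}
\cJ=2\pi\,\E\,p(z_*)\quad\text{(contact interaction)},\qquad
\pi v(0)\min_{|z|\le z_0}p(z)\le\cJ\le2\pi p_{\max}\quad\text{(any $v$)}.
\label{sumrule}
\end{equation}
Here $z_0$ is chosen so that $|z_*|\le z_0$ with probability at least $1/2$. By
(\ref{zero}) and the first bound in (\ref{wegner}), $z_0$ depends only on $D^0$
and $p_{\max}$. Neither bound on $\cJ$ involves the localization length.

For a contact interaction and Gaussian disorder,
$p=e^{-|z|^2/\Gamma}/\pi\Gamma$, the sum rule can be expressed through the
non-interacting spectrum alone. One has
$\partial_\Gamma p=\partial_z\partial_{\bar z}p$, $\det D\propto z_r-z_*$, and
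$\partial_z\partial_{\bar z}\ln|z|^2=\pi\delta^2(z)$. Integrating by parts in
each $z_r$ and using (\ref{conv}), we get, along growing squares,
\begin{equation}
\cJ=\lim_{N\to\infty}\frac2N\,\frac{\partial}{\partial\Gamma}\,
\E\sum_n\ln E_n^2 .
\label{thouless}
\end{equation}

The identity (\ref{thouless}) is exact. The following evaluation of it is an
approximation. At large conductance the localization dip contains a very small
fraction of the levels, so we use the self-consistent Born approximation. It
replaces $N^{-1}\E\sum_n\ln E_n^2$ by the stationary value in $\gamma$ of
$\int_{\bf k}\ln(\gamma^2+E_{\bf k}^2)-\gamma^2/\Gamma$, where $E_{\bf k}$ is the
clean spectrum. With the DOS per site $\nu_0=2\gamma/\pi\Gamma$, this gives
\begin{equation}
\cJ\approx\frac{\pi^2}{2}\,\nu_0^2 .
\label{scba}
\end{equation}
This is consistent with the symmetry relation of the class CI $\sigma$-model
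\cite{GLMZ}, by which the second moment of the local DOS is not renormalized.

We now read off the behavior of the DOS. In the limiting forms below, $s\to0$ is
taken first, at fixed ratios of $U$, $T$, and $\omega$. At zero temperature
Eq.~(\ref{nusc}) becomes
\begin{equation}
\nu_{\rm sc}(\omega)=\av{(|\omega|+K)\,\Theta(|\omega|+K)
+\tfrac12\big||\omega|-K\big|\,\Theta(2K-|\omega|)},
\end{equation}
where $\Theta$ is the step function. For $|\omega|\gg|U|$ this equals
$\nu_1|\omega|+U\cJ/2$. The logarithmic interaction correction of the diffusive
regime is thus replaced by a constant, with the sign found in Ref.~\cite{FDC}.
The non-interacting DOS keeps falling, and the two terms become comparable at
$|\omega|\sim|U|\cJ/\nu_1$. As $|\omega/U|\to0$,
\begin{equation}
\nu_{\rm sc}\to\tfrac34\,U\cJ\quad(U>0),\qquad
\nu_{\rm sc}\le C|\omega|\,e^{-c\sqrt{|U/\omega|}}\quad(U<0),
\label{lowDOS}
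\end{equation}
where the second statement follows from (\ref{tail}).

By (\ref{main}), the residual value $3U\cJ/4$ describes the true ground state
DOS averaged over $[0,\omega]$ whenever $U^{1+\kappa}\ll\omega\ll U$. With the
estimate (\ref{scba}) it equals $(3\pi^2/8)\,U\nu_0^2$. A Hubbard repulsion then
restores a fraction of order $U\nu_0$ of the Born DOS, regardless of the
conductance.

The specific heat follows from (\ref{Phi}). The function $f$ is concave in $T$,
and $|\Phi''|\le Cs$. Difference quotients of (\ref{main}) with step
$s^{1+\kappa/2}$ therefore give the entropy as $-\Phi'(T)$ within
$Cs^{2+\kappa/2}$. This determines the specific heat $C_V=-T\Phi''$, understood
as an average over any fixed relative range of temperatures. For $T\gg|U|$ we
expand in $K$ and use $\int_0^\infty x\,dx/(1+\cosh x)=2\ln2$. For $T\ll U$ we
apply the Sommerfeld expansion about $E=K+T\ln2$. For $T\ll-U$ only the term
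$e^{-2E/T}$ survives. We obtain
\begin{equation}
C_V\simeq
\begin{cases}
9\zeta(3)\,\nu_1T^2+2\ln2\;U\cJ\,T, & T\gg|U|,\\[3pt]
\left(\frac{\pi^2}{6}+\frac12\ln^22\right)U\cJ\,T, & U>0,\ T/U\to0,\\[3pt]
\frac98\,\zeta(3)\,\nu_1T^2, & U<0,\ T/|U|\to0.
\end{cases}
\label{heat}
\end{equation}

In the repulsive case the entropy tends to $n_s\ln2$, where
$n_s=U^2\av{J^2}/8$ is the density of levels with $E<K$. These are the local
moments anticipated in Ref.~\cite{VSF}. In the attractive case single
quasiparticles freeze out. Each level retains one excitation of energy $2E$ in
place of two of energy $E$. This produces the factor $1/8$, which is independent
of the band structure, the disorder, and the shape of $v$.

Lastly, Eq.~(\ref{line}) limits inelastic broadening. For $|U|\le T$ we may set
$s=T$. Within the window $|\omega|\le T^{1/2}$, the second moment of each line of
an isolated level about its Bohr frequency is then at most of order $T^{14/5}$,
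up to logarithms. The width of a thermally populated line is thus at most of
order $T^{7/5}$. It is parametrically smaller than the rates
$\propto T/\ln^2(\gamma/T)$ found in Ref.~\cite{KYG} for the diffusive regime.

In conclusion, we have obtained the weak-coupling scaling limit of the DOS and
the free energy in the localized phase of a class CI superconductor. The result
is unconditional at strong disorder, and it holds at any disorder for which the
non-interacting problem satisfies (\ref{loc}). The localization assumed by the
non-interacting scenario therefore implies that its low-energy predictions are
unstable to interactions. Attraction in the $is$ channel deepens the linear
pseudogap into a soft gap. Repulsion fills it, by an amount fixed by the sum
rule (\ref{sumrule}).

We note the limits of the analysis. The interaction is weak and instantaneous,
so the immediate vicinity of the $d\to d+is$ critical point is not covered. We
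have not computed the conductivity. The disorder must have a pairing component,
although that component may be small. The constants in (\ref{main}) depend on
$\xi$, and energies below $|U|^{1+\kappa}$ are not resolved. At still lower
energies, exchange between distant moments is expected to remove their entropy
\cite{BhattLee,VSF}.

In clean cuprates the localization scale is exponentially small in the
conductance, so strongly disordered samples are the natural place to look for
these effects. Equations (\ref{lowDOS}) and (\ref{heat}) show that a residual
zero-bias DOS or a linear specific heat in such samples is compatible with
localized quasiparticle states.

\end{document}
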